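\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\MRC}{MRC}

\begin{document}

\title{Resolution fibers without rationally connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a singularity of klt type and a resolution whose fiber over the singular point is a simple normal crossings divisor with no rationally connected component. The fiber has six components, and each maps onto a positive-dimensional variety of general type. Burke proved that this cannot happen for $\QQ$-factorial singularities and left the general case open. Our examples exist in every dimension at least $24$. We also show that a rationally connected stratum always exists, and that a rationally connected component exists in dimension at most three.
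\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth projective variety which is rationally chain connected is rationally connected. For a simple normal crossings (snc) variety, chain connectedness says much less, since the chains may pass from one component to another. Such varieties occur as degenerations of rationally connected varieties and, by a theorem of Hacon and McKernan \cite{HM}, as fibers of resolutions of klt singularities. In both settings one would like to know whether some component is itself rationally connected.

For degenerations over a curve this was asked by Koll\'ar \cite[Question~16]{KolAx}. The answer is yes, by Hogadi and Xu \cite{HX} when the total space has dimension at most four, and by Brown and Foster \cite{BF} in general. The minimal model program also controls the way the components meet: de Fernex, Koll\'ar and Xu \cite{dFKX} used it to prove that the dual complex is contractible, both for degenerations and for klt singularities.

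Burke \cite{Burke} recently refined these results. Let $X$ be a variety of klt type and $o \in X$ a closed point. He showed that $X$ has a resolution $f : Y \to X$ such that $E = f^{-1}(o)_{\mathrm{red}}$ is an snc divisor with a rationally connected component. Moreover the dual complex collapses to that component in a way which respects the maximal rationally connected (MRC) fibrations of the strata; see Theorem \ref{burke}. If $X$ is $\QQ$-factorial, he obtained the same conclusion for \emph{every} resolution such that $E$ is an snc divisor. Whether this remains true without $\QQ$-factoriality is left open in \cite[\S 1]{Burke}.

We answer this question in the negative, and identify some parts of the statement which survive. For resolutions of varieties of klt type with snc fiber $E$, we prove the following:
\begin{itemize}
\item in every dimension $n \geq 24$ there is an example in which no component of $E$ is rationally connected (Theorem \ref{main});
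\item some stratum of $E$ of odd codimension in $Y$ is always rationally connected (Proposition \ref{stratum}); and
\item some component of $E$ is rationally connected if $n \leq 3$ (Proposition \ref{low}).
\end{itemize}
Thus the local form of Koll\'ar's question has a negative answer for singularities of klt type.

The example rests on a cyclic configuration. We first construct a small resolution whose fiber has three components $F_1, F_2, F_3$. Each $F_i$ is a $\PP^4$-bundle over a fivefold $C_i$ of general type, so a general rational curve in $F_i$ does not move in the direction of $C_i$. However, $F_i$ contains a subbundle which lies in a rational subvariety of $F_{i-1}$, and chains can move there. Each component therefore relies on the preceding one, and none has to be rationally connected. This resembles the familiar obstruction to collapsing the three-room version of Bing's house.

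To realize the configuration, we cut it out of the exceptional fiber of a toric contraction and add parameters to the equations to make the total space smooth. The equation of $C_i$ has high degree, which would normally destroy the klt condition. We multiply it by a coordinate of negative degree from the next block of variables, so that the product has degree one.

In \S \ref{sec:strata} we fix terminology and prove the two positive results. In \S \ref{sec:toric} we describe the toric variety and the fivefolds $C_i$. The singularity is constructed in \S \ref{sec:sing} and its resolution in \S \ref{sec:res}. In \S \ref{sec:further} we list what the example does not decide.

\medskip
\textbf{Conventions.} We work over $\CC$. Varieties are irreducible and quasi-projective. A resolution is a projective birational morphism from a smooth variety. Fibers carry their reduced structure. We write tensor products of line bundles additively.

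\section{Strata, rational curves, and blowups} \label{sec:strata}

In this section we recall Burke's theorem and deduce what we can for arbitrary resolutions. Only Definition \ref{arr} and Lemma \ref{blowup} are needed for the example.

A normal variety $X$ is of \textit{klt type} if there is an effective $\QQ$-divisor $\Delta$ such that $(X, \Delta)$ is klt \cite[\S 2.3]{KM}. A \textit{stratum} of an snc divisor is an irreducible component of an intersection of one or more of its components. For a smooth projective variety $Z$, let $\MRC(Z)$ denote the birational class of the base of its MRC fibration \cite[IV.5]{KolRC}. This is a stable birational invariant, and it is the class of a point exactly when $Z$ is rationally connected.

The following is the case of a closed point in the theorem on resolutions stated under ``Geometry of strata'' in \cite[\S 1]{Burke}.

\begin{theorem}[Burke] \label{burke}
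Let $X$ be of klt type and $o \in X$ a closed point. There is a resolution $f : Y \to X$ such that $E = f^{-1}(o)$ is an snc divisor with these properties:
\begin{enumerate}
\item $E$ has a rationally connected component $E_0$;
\item the other strata can be partitioned into pairs $(Z_1, Z_1'), \ldots, (Z_r, Z_r')$ such that $Z_i$ is a divisor in $Z_i'$, $\MRC(Z_i) = \MRC(Z_i')$, and every stratum contained in $Z_i'$ is $Z_j$ or $Z_j'$ for some $j \leq i$.
\end{enumerate}
If $X$ is $\QQ$-factorial, then (1) and (2) hold for every resolution such that $f^{-1}(o)$ is an snc divisor.
\end{theorem}

The numerical content of (1) and (2) does not depend on the resolution.

\begin{proposition} \label{stratum}
Let $X$ be of klt type, and let $f : Y \to X$ be any resolution such that $E = f^{-1}(o)$ is an snc divisor. In the free abelian group on birational classes of varieties we have
$$\sum_{Z} (-1)^{\codim_Y Z - 1} \MRC(Z) = [\mathrm{pt}],$$
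where $Z$ runs over the strata of $E$. In particular, some stratum of odd codimension in $Y$ is rationally connected.
\end{proposition}

\begin{proof}
Larsen and Lunts \cite{LL} constructed a homomorphism on the Grothendieck ring of varieties which sends a smooth projective variety to its stable birational class and kills multiples of $[\Aff^1]$. Composing with $\MRC$ gives an additive map $\mu$. By inclusion-exclusion, the sum in the statement is $\mu(E)$.

Blowing up a smooth center in a resolution changes the class of the fiber over $o$ by a multiple of $[\Aff^1]$. Any two resolutions are dominated by a third. By weak factorization \cite{AKMW, AT}, a projective birational morphism $Y' \to Y$ of smooth varieties is a composition of blowups and blowdowns with smooth centers, all over $Y$. Hence $\mu(f^{-1}(o))$ is independent of $f$. For the resolution of Theorem \ref{burke} the paired strata cancel, leaving $\MRC(E_0) = [\mathrm{pt}]$.
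\end{proof}

So a fiber without a rationally connected component must have three components with a common point. It cannot occur in low dimension.

\begin{proposition} \label{low}
In the setting of Proposition \ref{stratum}, suppose $\dim X \leq 3$. Then $E$ has a rationally connected component.
\end{proposition}

\begin{proof}
By \cite[Cor.~1.5]{HM}, $E$ is rationally chain connected. This proves the claim if $\dim E \leq 1$. Suppose $\dim E = 2$ and no component is rational. A non-rational smooth projective surface either contains at most countably many rational curves, or maps onto a curve of positive genus. In both cases a given point or rational curve on the surface meets at most countably many rational curves.

A rational curve in $E$ either lies in a given component or meets it in a finite set. It therefore meets at most countably many rational curves of $E$. The points which can be joined to a fixed point by a chain then lie in a countable union of curves, a contradiction.
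\end{proof}

\begin{definition} \label{arr}
A finite collection of closed subvarieties of a smooth variety is a \textit{coordinate arrangement} if every point has analytic local coordinates in which each member passing through the point is a coordinate subspace.
\end{definition}

\begin{lemma} \label{blowup}
Blow up a member $Z$ of a coordinate arrangement. The result is smooth. The exceptional divisor and the strict transforms of the members not contained in $Z$ form a coordinate arrangement.
\end{lemma}

\begin{proof}
Suppose $Z = \{ z_1 = \cdots = z_r = 0 \}$. In the chart $z_j = z_1 z_j'$ ($2 \leq j \leq r$), the exceptional divisor is $z_1 = 0$. A coordinate subspace contained in $z_1 = 0$ has empty strict transform in this chart. For any other, the strict transform is obtained by replacing $z_j$ with $z_j'$ in its equations.
\end{proof}

\section{A toric contraction with three exceptional components} \label{sec:toric}

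In this section we construct the ambient variety and the varieties of general type. From now on the indices $i,j$ lie in $\ZZ/3$.

\medskip
\textbf{The toric variety.} Consider $\Aff^{15}$ with coordinates
$$x_i = (x_{i1}, x_{i2}, x_{i3}), \qquad y_i = (y_{i1}, y_{i2}) \qquad (i \in \ZZ/3).$$
Let $\epsilon_1, \epsilon_2, \epsilon_3$ be the standard characters of $G = (\CC^*)^3$, and let $G$ act with degrees
$$\deg x_{ik} = \epsilon_i, \qquad \deg y_{ik} = \epsilon_i - 6 \epsilon_{i-1}.$$
Let $U \subset \Aff^{15}$ be the open set where $(x_i, y_i) \neq 0$ for every $i$ and $x_j \neq 0$ for at least one $j$. Put
$$T = U/G, \qquad T_0 = \Spec \CC[x,y]^G .$$
Let $\rho : T \to T_0$ be the natural map, and $0 \in T_0$ the image of the origin. Write $L_i$ for the line bundle on $T$ associated with $\epsilon_i$, so that polynomials of degree $\epsilon_i$ give sections of $L_i$. Finally set
$$H = L_1 + L_2 + L_3, \qquad D = \sum_{i,k} \{ y_{ik} = 0 \}, \qquad V_i = \{ y_{i-1} = 0 \} \subset T.$$

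\begin{lemma} \label{toric}
With this notation:
\begin{enumerate}
\item $T$ is smooth of dimension $12$, each $L_i$ is globally generated, $\rho$ is projective and birational, and $H$ is $\rho$-ample;
\item $K_T \sim 7H$, and $D$ is an snc divisor with $D \sim -10 H$;
\item $\rho^{-1}(0) = V_1 \cup V_2 \cup V_3$, and $\rho$ is an isomorphism over $T_0 \setminus \{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p \in U$. We claim that for each $i$ some monomial of degree $\epsilon_i$ is nonzero at $p$. This is clear if $x_i(p) \neq 0$, which holds for at least one $i$. Suppose $m$ is such a monomial for $i-1$, and $x_i(p) = 0$. Then $y_{ik}(p) \neq 0$ for some $k$, and $y_{ik} m^6$ has degree $\epsilon_i$. The claim follows by going around the cycle.

Consequently $G$ acts freely on $U$, and every point of $U$ is semistable for $\chi = \epsilon_1 + \epsilon_2 + \epsilon_3$. Conversely, consider a monomial whose degree is a positive multiple of $\chi$. It involves a variable from each block $(x_i, y_i)$, since no other variable has positive $\epsilon_i$-coefficient. It involves some $x$-variable, since the coefficients of $\deg y_{ik}$ have negative sum. So $U$ is the semistable locus, and $T$ is the GIT quotient for $\chi$. It follows that $T$ is smooth and projective over $T_0$, that $H$ is relatively ample, and that the $L_i$ are globally generated.

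For each $i$ choose a monomial of degree $10$ in $x_i$ involving all three variables, and multiply it by $y_{i1}y_{i2}$. The product over $i$ is invariant and involves every variable. Hence every invariant Laurent monomial is a ratio of invariant monomials, and $\rho$ is birational. This proves (1).

The degrees of the $x$-variables sum to $3\chi$, and those of the $y$-variables sum to $2(1-6)\chi = -10\chi$. The anticanonical class is the sum of all coordinate divisors, which have simple normal crossings. This proves (2).

Suppose a nonconstant invariant monomial has degree $a_i$ in $x_i$ and $b_i$ in $y_i$. Then $a_i + b_i = 6 b_{i+1}$ for all $i$. So some $b_i$ is positive, and then all are. Thus the monomial vanishes on every $V_i$. On the other hand, at a point outside $V_1 \cup V_2 \cup V_3$ some monomial $y_{1k} y_{2k'} y_{3k''}$ is nonzero. It has degree $-5\chi$. Multiplying it by a monomial of degree $5\chi$ which is nonzero at the point gives a nonconstant invariant monomial which does not vanish there. This identifies $\rho^{-1}(0)$.

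Every point of $T_0 \setminus \{0\}$ has a neighborhood on which some nonconstant invariant monomial is invertible. A factor $y_{1k} y_{2k'} y_{3k''}$ of that monomial trivializes $-5H$ on the preimage. As $H$ is $\rho$-ample, $\rho$ is finite there. Since $T_0$ is normal and $\rho$ is birational, (3) follows.
\end{proof}

\medskip
\textbf{The varieties of general type.} Let $R_i$ be the quotient of
$$\{ (x_{i-1}, x_i, y_i) \ : \ x_{i-1} \neq 0, \ (x_i, y_i) \neq 0 \}$$
by the two-dimensional torus with characters $\epsilon_{i-1}, \epsilon_i$. It is a $\PP^4$-bundle over $\PP^2$. On $V_i$ we have $x_{i-1} \neq 0$, and forgetting $(x_{i+1}, y_{i+1})$ defines a $\PP^4$-bundle
$$p_i : V_i \to R_i .$$
We use the names $L_{i-1}, L_i$ also for the corresponding bundles on $R_i$. Both are globally generated. The first is pulled back from $\OO_{\PP^2}(1)$, and the second restricts to $\OO(1)$ on the fibers over $\PP^2$. So $aL_{i-1} + bL_i$ is ample for $a, b > 0$. Summing degrees gives
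\begin{equation} \label{KR}
K_{R_i} \sim 9 L_{i-1} - 5 L_i .
\end{equation}
The subvariety $\Lambda_i = \{ y_i = 0 \} \subset R_i$ is $\PP^2 \times \PP^2$.

For each $i$ choose polynomials $g_{i1}, g_{i2}$ in $x_{i-1}, x_i, y_i$ of degree $6\epsilon_{i-1} + 5\epsilon_i$. We take the resulting $6$-tuple to be general. Put
$$c_i = y_{i1} g_{i1} + y_{i2} g_{i2}, \qquad \deg c_i = 6 \epsilon_i,$$
and define
$$C_i = \{ c_i = 0 \} \subset R_i, \qquad \Sigma_i = \{ y_{i1} = y_{i2} = g_{i1} = g_{i2} = 0 \} \subset \Lambda_i \subset C_i .$$

\begin{lemma} \label{gentype}
$\Sigma_i$ is a smooth connected surface, and $C_i$ is an irreducible fivefold with singular locus $\Sigma_i$. Both are of general type, and their smooth models have positive geometric genus.
\end{lemma}

\begin{proof}
The surface $\Sigma_i$ is a general complete intersection of two divisors of bidegree $(6,5)$ in $\PP^2 \times \PP^2$. It is smooth and connected, with canonical bundle $\OO(9,7)$.

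As $g_{i1}, g_{i2}$ vary, $C_i$ moves in a linear system with base locus $\Lambda_i$. This locus has codimension two. The system is not composed with a pencil, because it contains $\{y_{i1}=0\} + |6L_{i-1} + 5L_i|$. By Bertini's theorems $C_i$ is irreducible and smooth away from $\Lambda_i$. Along $\Lambda_i$ we have $dc_i = g_{i1} dy_{i1} + g_{i2} dy_{i2}$, so $C_i$ is singular exactly along $\Sigma_i$.

At a point of $\Sigma_i$ the functions $y_{i1}, y_{i2}, g_{i1}, g_{i2}$ are part of a coordinate system. So $C_i$ is locally the product of a smooth surface and a three-dimensional ordinary double point, and it has canonical singularities. By \eqref{KR}, its canonical bundle is the restriction of $9L_{i-1} + L_i$, which is ample and globally generated.
\end{proof}

\section{The singularity} \label{sec:sing}

In this section we construct a variety of klt type with a small resolution whose fiber is a union of $\PP^4$-bundles over $C_1, C_2, C_3$. Fix $n \geq 24$, and put $M = n - 6$.

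The polynomial $c_i\, y_{i+1,k}$ has degree $\epsilon_{i+1}$. These six polynomials therefore define a section
$$s = (c_i \, y_{i+1,k})_{i \in \ZZ/3, \ k = 1,2} \quad \text{of} \quad \mathcal{V} = \bigoplus_i L_{i+1}^{\oplus 2} .$$
The bundle $\mathcal{V}$ is globally generated of rank $6$. For $M$ general sections in a finite-dimensional generating space, the locus where they fail to generate is empty or has codimension $M - 5$. Since $M - 5 > \dim T$, we can choose sections $s_1, \ldots, s_M$ generating $\mathcal{V}$ everywhere. Define
$$W = \Big\{ (p,t) \in T \times \Aff^M \ : \ s(p) + \sum_{\nu=1}^M t_\nu s_\nu(p) = 0 \Big\} .$$
Then $W \to T$ is a Zariski locally trivial bundle with fiber $\Aff^{M-6}$. In particular $W$ is a smooth variety of dimension $n$. It is projective over $T_0 \times \Aff^M$, and we form the Stein factorization
$$W \xrightarrow{\ \pi \ } X \longrightarrow T_0 \times \Aff^M .$$
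The variety $X$ is normal and affine. Let $W_i \subset W$ be the preimage of $V_i$. It is smooth and irreducible of codimension two.

\begin{proposition} \label{klt}
The morphism $\pi$ is a resolution with exceptional locus $W_1 \cup W_2 \cup W_3$, and $X$ is of klt type.
\end{proposition}

\begin{proof}
By Lemma \ref{toric}(3), $W \to T_0 \times \Aff^M$ is a closed immersion over $(T_0 \setminus \{0\}) \times \Aff^M$. So $\pi$ is an isomorphism away from the $W_i$. A fiber of $W_i \to \Aff^M$ is the zero locus of a section of a rank $6$ bundle on the $10$-dimensional variety $V_i$. Each of its components has dimension at least $4$ and is contracted by $\pi$. This proves the first assertion.

By adjunction and Lemma \ref{toric}(2), $K_W$ is linearly equivalent to the pullback of
$$K_T + \det \mathcal{V} \sim 7H + 2H = 9H .$$
Let $D_W$ be the pullback of $D$. It is snc because $W \to T$ is smooth, and
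$$10 K_W + 9 D_W \sim 90 H - 90 H = 0 .$$
Thus $10K_W + 9D_W$ is the divisor of a rational function $\varphi$. Put $\Delta = \frac{9}{10} \pi_* D_W$ and $K_X = \pi_* K_W$. Then $10(K_X + \Delta)$ is the divisor of $\varphi$ on $X$. Hence $K_X + \Delta$ is $\QQ$-Cartier, and
$$\pi^*(K_X + \Delta) = K_W + \tfrac{9}{10} D_W .$$
The pair $(W, \frac{9}{10} D_W)$ is klt, so $(X, \Delta)$ is klt.
\end{proof}

Next we compute a fiber. Define subvarieties of $T \times \Aff^M$ by
$$F_i = p_i^{-1}(C_i) \times \{0\} = \{ y_{i-1} = 0, \ c_i = 0, \ t = 0 \}, \qquad S_i = p_i^{-1}(\Sigma_i) \times \{0\}.$$
By Lemma \ref{gentype}, $F_i$ is irreducible of dimension $9$. Its singular locus is $S_i$, which is smooth and irreducible of dimension $6$.

\begin{proposition} \label{fiber}
There is a point $o \in X$ with $\pi^{-1}(o) = F_1 \cup F_2 \cup F_3$.
\end{proposition}

\begin{proof}
By Lemma \ref{toric}(3), the fiber $F$ of $W$ over $(0,0) \in T_0 \times \Aff^M$ is the zero set of $s$ on $V_1 \cup V_2 \cup V_3$. Note that $y_j = 0$ implies $c_j = 0$. On $V_i$ we have $y_{i-1} = 0$, so $c_{i-1} y_i$ and $c_{i+1} y_{i-1}$ vanish identically. The only remaining equation is $c_i \, y_{i+1} = 0$.

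In particular $F_i \subset F$. A point of $F \cap V_i$ outside $F_i$ satisfies $y_{i+1} = 0$ and $c_{i-1} = 0$. Since $i + 1 = i - 2$, these are the equations of $F_{i-1}$. Hence $F = F_1 \cup F_2 \cup F_3$.

All three components contain $\{ y_1 = y_2 = y_3 = 0 \} \cong (\PP^2)^3$. So $F$ is connected, and it is a single fiber of $\pi$.
\end{proof}

\begin{remark}
The numerical choices come from two inequalities. Suppose each $x_i$ has $a$ entries, each $y_i$ has $b$ entries, and $6$ is replaced by $m$. Then $K_W \sim (mb - a)H$ and $D \sim -(mb - b)H$. The coefficient of the boundary is less than one exactly when $a > b$, whatever the value of $m > 1$. So $m$ may be taken larger than $a+b$, as is needed for $K_{C_i}$ to be ample. We used $(a,b,m) = (3,2,6)$.
\end{remark}

\section{Resolving the fiber} \label{sec:res}

It remains to turn $F = \pi^{-1}(o)$ into an snc divisor without blowing up a rationally connected subvariety of $F$. For example, we may not blow up $F_1 \cap F_2 \cap F_3$. We show that the $S_i$ and the $F_i$ are the only centers in $F$ that are needed.

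\medskip
\textbf{A local model.} Let $A = \Aff^{M-6} \times (\Aff^4)^3$, which has dimension $n$. Write $\tau$ for the coordinates on the first factor, and $u_i = (u_{i1}, u_{i2})$, $v_i = (v_{i1}, v_{i2})$ for those on the $i$-th copy of $\Aff^4$. Put $u_i \cdot v_i = u_{i1}v_{i1} + u_{i2}v_{i2}$, and
$$\Psi_i = \{ u_{i-1} = 0 \}, \qquad \Phi_i = \{ \tau = 0, \ u_{i-1} = 0, \ u_i \cdot v_i = 0 \}.$$
The singular locus of $\Phi_i$ is the coordinate subspace
$$\Omega_i = \{ \tau = 0, \ u_{i-1} = u_i = v_i = 0 \}.$$

\begin{lemma} \label{model}
For every $q \in F$ there is an analytic isomorphism between the germ of $W$ at $q$ and the germ of $A$ at some point, which identifies $W_i, F_i, S_i$ with $\Psi_i, \Phi_i, \Omega_i$ for all $i$.
\end{lemma}

\begin{proof}
Write $q = (p, 0)$ and trivialize the $L_i$ near $p$. Six of the $s_\nu$ form a basis of $\mathcal{V}$ near $p$, so we can solve the equations of $W$ for the corresponding six $t_\nu$. Call the remaining ones $\tau$. This identifies $W$ with $T \times \Aff^{M-6}$ near $q$. Where $s = 0$, the conditions $t = 0$ and $\tau = 0$ are equivalent. Hence
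$$W_i = \{ y_{i-1} = 0 \}, \qquad F_i = \{ \tau = 0, \ y_{i-1} = 0, \ c_i = 0 \}.$$

Let $J = \{ j : y_j(p) = 0 \}$, and write $g_j = (g_{j1}, g_{j2})$. For each $j$ we choose a list of functions vanishing at $p$, and a point $a_j = (u_j ; v_j) \in \Aff^4$, as follows. In the second row we number the entries so that $g_{j1}(p) \neq 0$.
$$
\begin{array}{l|l|l}
\text{case} & \text{list} & a_j \\ \hline
j \in J, \ j-1 \in J, \ g_j(p) = 0 & y_{j1}, y_{j2}, g_{j1}, g_{j2} & (0,0;0,0) \\
j \in J, \ j-1 \in J, \ g_j(p) \neq 0 & c_j, y_{j2} & (0,0;1,0) \\
j \in J, \ j-1 \notin J & y_{j1}, y_{j2} & (0,0;0,0) \\
j \notin J, \ j-1 \in J, \ c_j(p) = 0 & c_j & (1,0;0,0) \\
\text{otherwise} & \text{empty} & (1,0;1,0)
\end{array}
$$

We claim that the functions in the three lists have independent differentials at $p$. For $j \in J$, the first two entries of the list generate the ideal $(y_{j1}, y_{j2})$ at $p$. Together these entries are independent equations for the smooth locally closed set
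$$T_J = \{ y_j = 0 \text{ for } j \in J, \ y_j \neq 0 \text{ for } j \notin J \}.$$
The other entries are $g_{j1}, g_{j2}$ with $j \in J$, or $c_j$ with $j \notin J$. In both cases $j - 1 \in J$, so $T_J \subset V_j$ maps to $R_j$. Each of these entries is therefore a general member of a linear system without base points on $T_J$, and they are chosen independently. By Bertini's theorem their zero loci meet transversally on $T_J$. There are finitely many sets $J$, so this holds at all points for a general choice of the $g_{jk}$. The claim follows.

Thus $\tau$ and the three lists are part of a coordinate system at $q$. Form the same lists on $A$, with $u_j, v_j, u_j \cdot v_j$ in place of $y_j, g_j, c_j$. Together with $\tau$ they are part of a coordinate system at $a = (0, a_1, a_2, a_3)$. By the choice of the $a_j$, we have $q \in W_i$ if and only if $a \in \Psi_i$, and $q \in F_i$ if and only if $a \in \Phi_i$. When they pass through these points, corresponding subvarieties have the same equations in the listed coordinates. Completing both coordinate systems gives the isomorphism. It identifies $S_i$ with $\Omega_i$ because these are the singular loci of $F_i$ and $\Phi_i$.
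\end{proof}

Let $W' \to W$ be obtained by blowing up $S_1$, then the strict transform of $S_2$, and then that of $S_3$. Let $G_i' \subset W'$ be the prime exceptional divisor created over $S_i$. Let $F_i'$ and $W_i'$ be the strict transforms of $F_i$ and $W_i$.

\begin{lemma} \label{first three}
The variety $W'$ is smooth, and the nine subvarieties $G_i', F_i', W_i'$ form a coordinate arrangement.
\end{lemma}

\begin{proof}
Away from $F$ only the $W_i$ are present, and they are pulled back from a coordinate arrangement on $T$ by a smooth morphism. By Lemma \ref{model} it is therefore enough to treat the model $A$.

None of the $\Omega_i$ contains another. Blowing them up in turn gives a smooth toric variety $A'$, whose fan is obtained by three star subdivisions. We use its quotient presentation \cite[\S 5.1]{CLS}. There is an open set $A^\circ \subset A \times \Aff^3$ with a free action of $(\CC^*)^3$ and quotient $A'$. The exceptional divisors are given by the coordinates $e_1, e_2, e_3$ of $\Aff^3$, and the map $A^\circ \to A$ is
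$$\tau \mapsto e_1 e_2 e_3 \tau, \qquad u_i \mapsto e_i e_{i+1} u_i, \qquad v_i \mapsto e_i v_i .$$
The set $A^\circ$ is disjoint from each $\Omega_i \times \Aff^3$, because the cone corresponding to $\Omega_i$ has been subdivided.

The function $u_i \cdot v_i$ pulls back to $e_i^2 e_{i+1} (u_i \cdot v_i)$. So the preimages in $A^\circ$ of the strict transforms of $\Phi_i$ and $\Psi_i$ are the restrictions of $\Phi_i \times \Aff^3$ and $\Psi_i \times \Aff^3$.

Fix a point of $A^\circ$. For each $i$ such that it lies on $\Phi_i \times \Aff^3$, we have $(u_i, v_i) \neq 0$ there, and we change one coordinate.
\begin{itemize}
\item If $u_i = 0$, then $v_{ik} \neq 0$ for some $k$. Replace $u_{ik}$ by $u_i \cdot v_i$. This does not change the ideal $(u_{i1}, u_{i2})$.
\item If $u_{ik} \neq 0$ for some $k$, replace $v_{ik}$ by $u_i \cdot v_i$. The variables $v_i$ occur in the equations of no other member.
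\end{itemize}
For different $i$ these changes involve disjoint sets of variables. Afterwards every member through the point is a coordinate subspace.

Each coordinate used in these equations vanishes on a torus-invariant subvariety through the point, hence on the germ of its orbit. So these coordinates remain independent on a slice transverse to the orbit. The slice is a chart of $A'$, which completes the proof.
\end{proof}

\begin{theorem} \label{main}
For every $n \geq 24$ there are an $n$-dimensional affine variety $X$ of klt type, a closed point $o \in X$, and a resolution $f : Y \to X$ with the following properties.
\begin{enumerate}
\item The morphism $f$ is an isomorphism over the smooth locus of $X$, and its exceptional locus is an snc divisor.
\item The fiber $f^{-1}(o)$ is an snc divisor with six components.
\item Three of these components map onto fivefolds of general type, and the other three map onto surfaces of general type. Each carries a nonzero holomorphic form of positive degree.
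\end{enumerate}
In particular, no component of $f^{-1}(o)$ is rationally connected.
\end{theorem}

\begin{proof}
Take $X$ and $o$ from Propositions \ref{klt} and \ref{fiber}. Starting from $W'$, blow up the successive strict transforms of
$$F_1', \ F_2', \ F_3', \ W_1', \ W_2', \ W_3'$$
in this order. Call the result $Y$, and let $f : Y \to X$ be the composite morphism. These six subvarieties are distinct and their dimensions are non-decreasing, so none is contained in an earlier center. By Lemmas \ref{first three} and \ref{blowup}, $Y$ is smooth and the nine exceptional divisors of $Y \to W$ have simple normal crossings. Write $G_i$, $E_i$, $P_i$ for the ones created over $S_i$, $F_i$, $W_i$.

All centers lie over $W_1 \cup W_2 \cup W_3$, and the preimage of this set is the union of the nine divisors. By Proposition \ref{klt}, that union is the exceptional locus of $f$. The exceptional locus of $\pi$ contains no divisor, so $\pi$ is an isomorphism over the smooth locus of $X$ \cite[Cor.~2.63]{KM}. The same then holds for $f$. This proves (1).

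The first six centers, namely the transforms of the $S_i$ and the $F_i$, lie over $F$. Once they have been blown up, the preimage of $F$ is the union of their six exceptional divisors. The last three centers are not contained in any of these divisors, so the total transform of each divisor equals its strict transform. Hence
$$f^{-1}(o) = E_1 \cup E_2 \cup E_3 \cup G_1 \cup G_2 \cup G_3 ,$$
which proves (2).

Finally, we have surjective morphisms
$$E_i \to F_i \to C_i, \qquad G_i \to S_i \to \Sigma_i .$$
By Lemma \ref{gentype} the targets are of general type, and their smooth models have nonzero canonical forms. These pull back to a nonzero holomorphic $5$-form on $E_i$ and a nonzero holomorphic $2$-form on $G_i$. This proves (3). A smooth projective rationally connected variety has no such forms \cite[IV.3.8]{KolRC}.
\end{proof}

Thus the last assertion of Theorem \ref{burke} is false without $\QQ$-factoriality, and already part (1) fails. The variety $X$ is indeed not $\QQ$-factorial at $o$, since $\pi$ is small and has a positive-dimensional fiber there.

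\section{Further questions} \label{sec:further}

\textbf{The boundary.} The divisor $K_W$ is $\pi$-ample and $\pi$ is small, so $K_X$ is not $\QQ$-Cartier. The boundary $\Delta$ is therefore essential. As in Theorem \ref{burke}, we impose no compatibility between the resolution and the boundary. We do not know whether a rationally connected component must exist when $X$ is klt with no boundary, or when $f$ is a log resolution of a klt pair $(X, \Delta)$. Our singularity is also not isolated.

\medskip
\textbf{Dimension.} We have not tried to minimize $n$. Proposition \ref{low} and Theorem \ref{main} leave open the dimensions $4 \leq n \leq 23$. Similarly, Proposition \ref{stratum} shows that an example needs at least three components, while ours has six. The three divisors $G_i$ appear only because the $C_i$ are singular.

\medskip
\textbf{Collapsibility.} Theorem \ref{main} rules out a collapse of the dual complex onto a rationally connected component. It does not rule out a collapse which ignores the birational types of the strata. For an arbitrary resolution of a singularity of klt type with snc fiber, is the dual complex of the fiber collapsible?

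\begin{thebibliography}{99}

\bibitem{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki and J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem{AT} D.~Abramovich and M.~Temkin, \emph{Functorial factorization of birational maps for qe schemes in characteristic 0}, Algebra Number Theory \textbf{13} (2019), 379--424.

\bibitem{BF} M.~Brown and T.~Foster, \emph{Rational connectivity and analytic contractibility}, J. Reine Angew. Math. \textbf{747} (2019), 45--62.

\bibitem{Burke} A.~Burke, \emph{The dual complex and RC-invariant functors}, arXiv:2610.30608 (2026).

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{dFKX} T.~de Fernex, J.~Koll\'ar and C.~Xu, \emph{The dual complex of singularities}, in Higher dimensional algebraic geometry, Adv. Stud. Pure Math. 74, Math. Soc. Japan, 2017, 103--129.

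\bibitem{HM} C.~Hacon and J.~McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem{HX} A.~Hogadi and C.~Xu, \emph{Degenerations of rationally connected varieties}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3931--3949.

\bibitem{KolRC} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{KolAx} J.~Koll\'ar, \emph{A conjecture of Ax and degenerations of Fano varieties}, Israel J. Math. \textbf{162} (2007), 235--251.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{LL} M.~Larsen and V.~Lunts, \emph{Motivic measures and stable birational geometry}, Mosc. Math. J. \textbf{3} (2003), 85--95.

\end{thebibliography}

\end{document}
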